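\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{\bf Remark}

\newcommand{\mg}{\mathcal{G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ann}{\operatorname{ann}}

\begin{document}

\title{A simple Steinberg algebra beyond partial skew group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


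\begin{abstract}
Every Steinberg algebra of an ample Hausdorff groupoid is a partial skew inverse semigroup ring over a commutative ring. We show that the inverse semigroup cannot be replaced by a group, even if the algebra is simple, the diagonal is forgotten and one works up to Morita equivalence. We construct a minimal, principal, amenable, ample groupoid whose Steinberg algebra over every field is finitely generated, simple and of Gelfand--Kirillov dimension two, and has the following property: for any grading, by any group, of any Morita equivalent unital algebra, the identity component satisfies no polynomial identity. In particular, this algebra is not Morita equivalent to a twisted partial crossed product of a commutative algebra with local units.
\end{abstract}

\maketitle

\section{Introduction}

There are two standard ways to build an algebra from dynamics on a totally disconnected space. One is the partial skew group ring $C_K(Y)\rtimes G$ of Dokuchaev and Exel \cite{de}, attached to a partial action of a group $G$ on a space $Y$. The other is the Steinberg algebra $A_K(\mg)$ of an ample groupoid $\mg$ \cite{cfst,st}. The first construction comes with a $G$-grading whose identity component is commutative, and much of its structure theory rests on that grading.

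Beuter and Gon\c{c}alves \cite{bg} and Hazrat and Li \cite{hl} compared the two constructions. They proved that $C_K(Y)\rtimes G$ is a Steinberg algebra and that, conversely, every ample Hausdorff groupoid satisfies
\begin{equation}\label{eqhl}
A_K(\mg)\cong C_K(\mg^{(0)})\rtimes\mathcal S,
\end{equation}
where $\mathcal S$ is an inverse semigroup of compact open bisections. In the best known examples one can use a group instead of $\mathcal S$. This is so for Leavitt path algebras \cite{gr,hl} and for the algebras of many Deaconu--Renault groupoids \cite{st3}. It is natural to ask whether every Steinberg algebra, or at least every simple one, is a partial skew group ring over a commutative ring, perhaps after a twist or a Morita equivalence.

This is a question about algebras, and an obstruction for groupoids does not answer it. A groupoid is in general not determined by its Steinberg algebra, and the reconstruction theorems of \cite{abhs,st2} require the diagonal to be preserved. A negative answer has to exclude all gradings, including those which bear no relation to the given groupoid. We give such an answer.

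\begin{thm}\label{main}
There is a second countable, minimal, principal, amenable, ample Hausdorff groupoid $\mg$, with unit space a Cantor set, such that the following hold for every field $K$.
\begin{itemize}
\item[(i)] $A_K(\mg)$ is a finitely generated simple algebra of Gelfand--Kirillov dimension two.
\item[(ii)] Let $R$ be a unital $K$-algebra Morita equivalent to $A_K(\mg)$, and let $R=\bigoplus_{g\in G}R_g$ be a grading by an arbitrary group $G$. Then the identity component $R_\ve$ satisfies no polynomial identity. In particular, it is not commutative.
\end{itemize}
\end{thm}

Consequently $A_K(\mg)$ is not Morita equivalent to any $C_K(Y)\rtimes G$. Neither a twist nor a larger commutative or matrix coefficient algebra changes this, and the semigroup in \eqref{eqhl} cannot be taken to be $E$-unitary (Corollaries \ref{corgroup} and \ref{corsemigroup}).

The proof is by degeneration. The groupoid is obtained by repeatedly subdividing the edges of a graph into paths of lengths $L_1,L_2,\dots$. If we fix $L_1,\dots,L_n$ and let $L_{n+1}$ tend to infinity, the Steinberg algebras converge, as algebras with specified generators. Their limit is Morita equivalent to an extension
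\begin{equation}\label{eqext}
0\longrightarrow M_\infty(K)\longrightarrow T\longrightarrow K[x^{\pm1},y^{\pm1}]/\big((x-1)(y-1)\big)\longrightarrow 0 .
\end{equation}
A grading whose identity component satisfies a polynomial identity survives in such a limit, as long as it is described by data of bounded size. We show that the curve in \eqref{eqext}, two multiplicative groups glued at a point, rules out such gradings on the limit. A sufficiently fast growing sequence $(L_n)$ therefore excludes data of every size.

The paper is arranged as follows. In Section \ref{section2} we construct the groupoids and prove part (i) of the theorem. In Section \ref{section3} we study gradings on algebras Morita equivalent to the curve (subsection \ref{subsection31}) and to $T$ (subsection \ref{subsection32}). In Section \ref{section4} we pass to the limit and prove part (ii). Section \ref{section5} contains the applications to partial skew rings.

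\emph{Historical notes.} The closest earlier work is that of Buss and Kranz \cite{bk}. Answering a question of Exel, they found Hausdorff \'etale groupoids that are not transformation groupoids of partial group actions. Their examples include Higson--Lafforgue--Skandalis groupoids and their principal variants, which are not minimal, and Deaconu--Renault groupoids with connected unit space, which are not ample. Their paper also shows how far the groupoid question is from the algebra question: some of the latter groupoids have Kirchberg $C^*$-algebras, and these algebras do have transformation groupoid models. Minimal effective groupoids that are not transformation groupoids appear in \cite{wzm}.

Several of our tools are borrowed. Spaces of pointed graphs as a source of minimal dynamics go back to Ghys \cite{ghys}, and the associated groupoids were used by Elek \cite{elek}. Nekrashevych \cite{nek} constructed simple groupoid algebras of Gelfand--Kirillov dimension two, and we estimate growth in the same way. For $\Z$-graded simple domains of this dimension see \cite{br}. The limit argument is modelled on Grigorchuk's space of marked groups \cite{gri}. Section \ref{section3} uses the $\Delta$-method for group rings \cite{pa} and the graded socle \cite{nvo}.

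\section{Steinberg algebras of coloured graphs}\label{section2}

In this section we attach a groupoid $\mg_\bL$ to each sequence $\bL$ of integers tending to infinity, and describe its Steinberg algebra as an algebra of operators on a graph (Proposition \ref{propgroupoid}). We first fix our conventions.

\subsection{Graded algebras and Steinberg algebras}

Until Section \ref{section5}, algebras are unital algebras over a field $K$ and Morita equivalences are $K$-linear. Thus the algebras Morita equivalent to $A$ are the corners $eM_N(A)e$ with $e$ a full idempotent. A \emph{grading} of $R$ by a group $G$ is a decomposition $R=\bigoplus_{g\in G}R_g$ into subspaces with $R_gR_h\subseteq R_{gh}$. We write $\ve$ for the identity of $G$. The \emph{support} of an element, or of a graded space, is the set of degrees of its nonzero components. A \emph{graded division algebra} is a nonzero graded algebra in which all nonzero homogeneous elements are invertible. Its support is a subgroup, and graded modules over it are free.

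For an ample Hausdorff groupoid $\mg$, the Steinberg algebra $A_K(\mg)$ is the convolution algebra spanned by the characteristic functions of the compact open bisections. It is simple if $\mg$ is minimal and effective \cite{ce}, and so in particular if $\mg$ is minimal and principal. We write $C_K(Y)$ for the algebra of locally constant, compactly supported functions from $Y$ to $K$.

\subsection{Coloured graphs and their subdivisions}

Let $\FF$ be the free group on $a,b$. A \emph{coloured graph} is a nonempty transitive $\FF$-set $\Gamma$ with a function $c\colon\Gamma\to\{0,1\}$. We picture it with an $a$-edge from $v$ to $av$ and a $b$-edge from $v$ to $bv$ for each vertex $v$, and give it the path metric. The \emph{$r$-pattern} of $v$ records the colours $c(wv)$ and the coincidences $wv=w'v$, for all $w,w'\in\FF$ of length at most $r$.

Let $K\Gamma$ be the vector space with basis $\Gamma$, and let $p$ be the projection $v\mapsto c(v)v$. We denote by
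\[
A_K(\Gamma)\subseteq\End_K(K\Gamma)
\]
the algebra generated by $a^{\pm1}$, $b^{\pm1}$ and $p$. It is closed under transposition $t\mapsto t^*$ of matrices. For an algebra $A$ with a specified finite generating set, $A^{(r)}$ denotes the span of the words of length at most $r$ in the generators.

Whether a noncommutative polynomial of degree at most $r$ in $a^{\pm1},b^{\pm1},p$ annihilates a vertex depends only on the $r$-pattern of that vertex. This has two consequences.
\begin{itemize}
\item[(P1)] The relations of degree at most $r$ in $A_K(\Gamma)$ are the solutions of a finite system of linear equations with coefficients $0$ and $1$. The system depends only on the set of $r$-patterns that occur in $\Gamma$, and not on $K$.
\item[(P2)] The dimension of $A_K(\Gamma)^{(r)}$ is at most the number of $r$-patterns in $\Gamma$ times the largest size of a ball of radius $r$.
\end{itemize}

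\begin{deff}
Let $L\geq10$. The \emph{subdivision} $\sigma_L\Gamma$ is the coloured graph obtained from $\Gamma$ as follows. Replace the $a$-edge starting at $v$ by a directed path of $L+c(v)$ $a$-edges, and the $b$-edge starting at $v$ by a directed path of $L$ $b$-edges. We call these paths \emph{segments}. The new vertices on $a$-segments are fixed by $b$, and those on $b$-segments are fixed by $a$. All old vertices receive colour $1$, and all new vertices receive colour $0$.

The \emph{cross} $\Omega$ consists of two bi-infinite lines $\{a^io\}_{i\in\Z}$ and $\{b^io\}_{i\in\Z}$ meeting in one vertex $o$. The vertices $a^io$ with $i\ne0$ are fixed by $b$, the vertices $b^io$ with $i\neq0$ are fixed by $a$, and $o$ is the only vertex of colour $1$.
\end{deff}

One recovers $\Gamma$ from $\sigma_L\Gamma$ as the set of vertices of colour $1$, with the first return maps of $a$ and $b$; the return time of $a$ gives the original colour. Hence isomorphisms $\sigma_L\Gamma\cong\sigma_L\Gamma'$ correspond to isomorphisms $\Gamma\cong\Gamma'$.

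\begin{lemma}\label{lemcorner}
The idempotent $p$ is full in $A_K(\sigma_L\Gamma)$, and $pA_K(\sigma_L\Gamma)p\cong A_K(\Gamma)$.
\end{lemma}

\begin{proof}
Identify the range of $p$ with $K\Gamma$, and write $a_\Gamma,b_\Gamma,p_\Gamma$ for the generators of $A_K(\Gamma)$. We have
\[
pa^{L+1}p=a_\Gamma p_\Gamma,\qquad pa^Lp=a_\Gamma(1-p_\Gamma),\qquad pb^Lp=b_\Gamma .
\]
These elements and their transposes generate $A_K(\Gamma)$, which therefore lies in the corner. Let $t$ run through $p$, $a^Lp_\Gamma$, and $a^ip$, $b^ip$ for $0<i<L$. Then $\sum_t tt^*=1$, so $p$ is full. For any two elements $t,t'$ of this list and any $s\in\{a^{\pm1},b^{\pm1},p\}$, the element $t^*st'$ is $0$, $p$, $p_\Gamma$, one of the three displayed elements, or the transpose of one. Inserting $\sum_t tt^*$ between the letters of a word shows that the corner is contained in $A_K(\Gamma)$.
\end{proof}

Let $\pi\colon\sigma_L\Gamma\to\Gamma$ fix the old vertices and send each new vertex to the initial vertex of its segment. The \emph{place} of a vertex records whether it is old and, if not, the letter of its segment and its position along it. There are at most $2L$ places.

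Given $L_1,\dots,L_n\geq10$, put
\[
S_n=\sigma_{L_1}\circ\cdots\circ\sigma_{L_n},\qquad \ell_n=L_1\cdots L_n,
\]
with $S_0$ the identity and $\ell_0=1$. Let $\pi_n\colon S_n\Gamma\to\Gamma$ be the composite of the maps $\pi$. The place of $u\in S_n\Gamma$ is the list of the places of $u$ and of its successive images. There are at most $2^n\ell_n$ places. A vertex $u$ is determined by $\pi_n(u)$ and its place, and the set of places occurring in $\pi_n^{-1}(v)$ depends only on $c(v)$.

\begin{lemma}\label{lempatterns}
Let $\Gamma$ be a coloured graph.
\begin{itemize}
\item[(i)] Let $u\in S_n\Gamma$ and $m=\lfloor r/\ell_n\rfloor+3$. Then $\pi_n$ maps the $r$-ball around $u$ into the $m$-ball around $\pi_n(u)$. The $r$-pattern of $u$ is determined by its place and the $m$-pattern of $\pi_n(u)$.
\item[(ii)] If $L\geq2m+2$, then $\sigma_L\Gamma$ and $\Omega$ have the same set of $m$-patterns. This set has at most $4m+3$ elements.
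\end{itemize}
\end{lemma}

\begin{proof}
(i) A path of length at most $r$ in $\sigma_L\Gamma$ runs through at most $r/L$ whole segments, and it may begin and end inside a segment. This proves both assertions for a single subdivision, with radius $\lfloor r/L\rfloor+2$. After $n$ steps the radius is at most $r/\ell_n+2(1+10^{-1}+\cdots)<r/\ell_n+3$.

(ii) Segments have length greater than $2m$, so an $m$-ball contains at most one old vertex and no whole segment. It therefore looks like a ball in $\Omega$. The $m$-patterns of $\Omega$ are those of the $4m+1$ vertices within distance $m$ of $o$, and one more for each line. The former occur around any old vertex. The latter occur at position $m+1$ on an $a$-segment and on a $b$-segment.
\end{proof}

\subsection{The groupoids}

Let $\mathcal X$ be the set of isomorphism classes of pointed coloured graphs $(\Gamma,v)$. The sets obtained by prescribing the $r$-pattern of $v$ form a basis for a compact, metrisable, totally disconnected topology. The group $\FF$ acts on $\mathcal X$ by moving the base point.

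Let $\bL=(L_n)_{n\geq1}$ be a sequence of integers with $L_n\geq10$ and $L_n\to\infty$. Let $X_n\subseteq\mathcal X$ consist of the pointed graphs of the form $(S_n\Gamma,u)$. By Lemma \ref{lempatterns}(i), the map $(\Gamma,v)\mapsto(S_n\Gamma,v)$ is continuous, and $X_n$ is a union of finitely many translates of its image. So the $X_n$ form a decreasing sequence of nonempty compact invariant sets. We put
\[
X_\bL=\bigcap_nX_n
\]
and let $\mg_\bL$ be the groupoid of germs of the action of $\FF$ on $X_\bL$. For $(\Gamma,v)\in X_\bL$ there are canonical graphs $\Gamma_n$ with $\Gamma=S_n\Gamma_n$ and $\Gamma_n=\sigma_{L_{n+1}}\Gamma_{n+1}$.

\begin{lemma}\label{lemrigid}
Let $(\Gamma,v),(\Gamma',v')\in X_\bL$.
\begin{itemize}
\item[(i)] $\Gamma$ has no nontrivial automorphism.
\item[(ii)] If $c(wv)=c(wv')$ for all $w\in\FF$, then $(\Gamma,v)\cong(\Gamma',v')$.
\item[(iii)] The size of an $r$-ball in $\Gamma$ and the number of $r$-patterns in $\Gamma$ are at most $r^{1+o(1)}$, uniformly over $X_\bL$.
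\end{itemize}
\end{lemma}

\begin{proof}
(i) An automorphism $\alpha$ induces automorphisms of all the $\Gamma_n$, and these commute with the projections and preserve places. By Lemma \ref{lempatterns}(i), $\alpha$ moves $\pi_n(v)$ by at most $3$ when $n$ is large. Distinct vertices of $\Gamma_n=\sigma_{L_{n+1}}\Gamma_{n+1}$ with the same place are at distance at least $L_{n+1}$. So $\alpha$ fixes a vertex, and it is trivial by transitivity.

(ii) By symmetry it is enough to show that $wv=v$ implies $wv'=v'$. We use induction on the length of $w$, for all sequences $\bL$ at once.

Suppose that the path from $v$ labelled by $w$ meets no vertex of colour $1$. Then neither does the path from $v'$. A vertex $u$ of colour $0$ lies on an $a$-segment exactly when some $a^iu$ has colour $1$. So the two paths stay in segments with the same letter, and each is closed exactly when the exponent sum of that letter in $w$ is zero.

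Otherwise, after permuting $w$ cyclically and moving both base points, we may assume $c(v)=c(v')=1$. The colours determine the lengths of the segments. Hence $(\Gamma_1,v)$ and $(\Gamma'_1,v')$ again satisfy the hypothesis, for the sequence $(L_2,L_3,\dots)$, and the two paths pass through the same sequence of places. They therefore run through the same sequence of whole segments. This gives a word $w_1$ of length at most $|w|/L_1$ such that the end points of the two paths are $w_1v\in\Gamma_1$ and $w_1v'\in\Gamma_1'$. The induction hypothesis applies to $w_1$.

(iii) Choose $n$ with $\ell_{n-1}\leq r<\ell_n$ and put $m=\lfloor r/\ell_{n-1}\rfloor+3$. Then $m\leq L_n+2$ and $m\ell_{n-1}\leq4r$. An $m$-ball in $\Gamma_{n-1}=\sigma_{L_n}\Gamma_n$ meets boundedly many segments, so it has $O(m)$ vertices. There are also $O(m)$ different $m$-patterns in $\Gamma_{n-1}$. Indeed, if $L_n\geq2m+2$ this is Lemma \ref{lempatterns}(ii), and otherwise Lemma \ref{lempatterns}(i), applied to $\sigma_{L_n}$, gives the bound $O(L_n)=O(m)$. By Lemma \ref{lempatterns}(i) again, both quantities in the statement are $O(2^n\ell_{n-1}m)=O(2^nr)$. Finally $2^n=r^{o(1)}$, since $r\geq\ell_{n-1}$ and $L_i\to\infty$.
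\end{proof}

\begin{prop}\label{propgroupoid}
The groupoid $\mg_\bL$ is second countable, ample, Hausdorff, principal, minimal and amenable, and $X_\bL$ is a Cantor set. For every field $K$ and every $(\Gamma,v)\in X_\bL$ we have
\[
A_K(\mg_\bL)\cong A_K(\Gamma).
\]
This algebra is finitely generated and simple, of Gelfand--Kirillov dimension two.
\end{prop}

\begin{proof}
By Lemma \ref{lemrigid}(i), an element $w\in\FF$ fixes the point $(\Gamma,v)$ if and only if $wv=v$. This is a clopen condition. Hence the groupoid of germs is Hausdorff and principal, and the orbit of $(\Gamma,v)$ is identified with the infinite set $\Gamma$. As a groupoid of germs of a countable group acting on $X_\bL$, it is ample and second countable.

Given $r$, choose $n$ with $\ell_n>r$. By Lemma \ref{lempatterns}, every graph in $X_\bL$ has the same $r$-patterns as $S_n\Omega$. So every orbit is dense. As $X_\bL$ is infinite, it is a Cantor set.

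For $0<\theta<1$ and $z\in X_\bL$, let $\mu_z^\theta$ be the probability measure on the orbit of $z$ proportional to $\theta^{d(z,\cdot)}$. By Lemma \ref{lemrigid}(iii), the normalising series converges uniformly, so these measures form a continuous system. For $s\in\{a,b\}$ we have $\|\mu^\theta_{sz}-\mu^\theta_z\|_1\leq\theta^{-2}-1$. Letting $\theta\to1$ proves amenability.

The Steinberg algebra is generated by $C_K(X_\bL)$ and the units $a^{\pm1},b^{\pm1}$. Let $p\in C_K(X_\bL)$ be the colour of the base point. Its translates separate points by Lemma \ref{lemrigid}(ii), so they generate $C_K(X_\bL)$. Thus the representation on the orbit $\Gamma$ maps $A_K(\mg_\bL)$ onto $A_K(\Gamma)$. It is injective because $A_K(\mg_\bL)$ is simple.

By (P2) and Lemma \ref{lemrigid}(iii), the Gelfand--Kirillov dimension is at most two. A finitely generated algebra of smaller dimension satisfies a polynomial identity, by Bergman's gap theorem \cite{kl} and the theorem of Small, Stafford and Warfield \cite{ssw}. If it is also simple, it is finite-dimensional. So the dimension is exactly two.
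\end{proof}

\section{Gradings on the limit algebra}\label{section3}

In this section the field $K$ is algebraically closed. We prove that no algebra Morita equivalent to
\[
T=A_K(\Omega)
\]
has a grading whose identity component satisfies a polynomial identity (Proposition \ref{propcross}). We begin with the commutative quotient of $T$.

\subsection{The nodal curve}\label{subsection31}

Put
\[
\OO=K[x^{\pm1},y^{\pm1}]/\big((x-1)(y-1)\big)\ \subseteq\ \widetilde\OO=K[x^{\pm1}]\times K[y^{\pm1}],
\]
where the inclusion is $f\mapsto(f(x,1),f(1,y))$. Its image has codimension one and consists of the pairs with the same value at $1$. The ring $\OO$ is reduced and has no nontrivial idempotents. Both $\OO$ and $\widetilde\OO$ are finite modules over $K[t^{\pm1}]$, where $t=xy$.

The algebras Morita equivalent to $\OO$ are the algebras $C=\End_\OO(P)$ with $P$ a nonzero finitely generated projective module. Such a $C$ is semiprime and noetherian, its centre is $\OO$, and its ideals are the $\fa C$ with $\fa$ an ideal of $\OO$. Every nonzero corner of $C$ is of the same form.

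We shall use the following observation twice. Let $C$ be a noetherian graded algebra with $C_\ve$ local and with no nonzero proper graded ideal. Then $C$ is a graded division algebra. Indeed, for homogeneous $s\neq0$ we can write $1=\sum x_isy_i$ with each summand in $C_\ve$. One summand is a unit, and a factor of a unit in a noetherian ring is a unit.

\begin{lemma}\label{lemdivision}
An algebra $C$ Morita equivalent to $\OO$ is not a graded division algebra with $C_\ve=K$.
\end{lemma}

\begin{proof}
Suppose that it is, with support $H$. For a subgroup $H'\leq H$ write $C_{H'}=\bigoplus_{h\in H'}C_h$. The group $H$ acts on $C$ by conjugation with homogeneous units.

The central elements $\xi=x-1$ and $\eta=y-1$ are nonzero and $\xi\eta=0$. Their supports are finite and invariant under conjugation, so they generate a finitely generated normal subgroup $H_0$ with finite conjugacy classes. The torsion elements of such a group form a finite subgroup $H_1$, and $H_0/H_1$ is free abelian \cite[\S4.1]{pa}. The subgroup $H_1$ is normal in $H$. Hence the radical of $C_{H_1}$ generates a nilpotent ideal of $C$, and so $C_{H_1}$ is semisimple.

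Let $e$ be minimal among the nonzero $H_0$-invariant central idempotents of $C_{H_1}$. The sum of its distinct $H$-conjugates is a nonzero central idempotent of $C$, so it equals $1$. As $\xi$ and $\eta$ are central, it follows that $e\xi\neq0$ and $e\eta\neq0$.

Now $eC_{H_0}$ is graded by the abelian group $H_0/H_1$, which we order. Let $\xi'$ and $\eta'$ be the highest components of $e\xi$ and $e\eta$. They are central in $eC_{H_0}$, and $\xi'\eta'=0$. But $\xi'C_{H_0}\cap C_{H_1}$ is a nonzero $H_0$-invariant ideal of $eC_{H_1}$, so it contains $e$. Thus $\xi'$ is a unit of $eC_{H_0}$, a contradiction.
\end{proof}

\begin{lemma}\label{leminvertible}
Let $\OO'$ be $\OO$ or $\widetilde\OO$, and let $C$ be Morita equivalent to $\OO'$. Suppose that $C$ is graded with $C_\ve$ finite-dimensional. Then $C$ has no maximal graded ideal $\fn=\fa C$ with $\fa$ an invertible ideal of $\OO'$.
\end{lemma}

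\begin{proof}
Suppose that $\fn$ is such an ideal. It has finite codimension. Choose a primitive idempotent of $C_\ve$ outside $\fn$ and pass to the corresponding corner, replacing $\OO'$ by a direct factor if necessary. We may thus assume that $C_\ve$ is local. Then $\Delta=C/\fn$ is a finite-dimensional graded division algebra. Let $H$ be its support, a finite group.

Since $\fa$ is invertible, every $\fn^i/\fn^{i+1}$ has the same dimension as $\Delta$. Choose a homogeneous $z\in\fn\setminus\fn^2$, of degree $g$. Counting dimensions gives $\fn/\fn^2=z\Delta=\Delta z$. Hence $gH=Hg$, and $\fn^i/\fn^{i+1}=z^i\Delta$ has support $g^iH$. The powers of $z$ are linearly independent and $C_\ve$ is finite-dimensional, so $g$ has infinite order. The cosets $g^iH$ are therefore distinct.

Consider the infinite-dimensional graded algebra $C'=C/\bigcap_i\fn^i$. Its support is $\bigcup_{i\geq0}g^iH$. Giving degree $i$ to the components with degrees in $g^iH$ defines a grading of $C'$ by the nonnegative integers, whose degree zero part is isomorphic to $\Delta$. The centre of $C'$ is a graded subring for this grading, and the components of positive degree of a unit in a commutative nonnegatively graded ring are nilpotent. So the image of the central unit $t$ in $C'$ is algebraic over $K$. But $C'$ is a finite module over $K[t^{\pm1}]$. Hence $C'$ is finite-dimensional, a contradiction.
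\end{proof}

\begin{prop}\label{propcurve}
No algebra Morita equivalent to $\OO$ has a grading with finite-dimensional identity component.
\end{prop}

\begin{proof}
Let $C$ have such a grading. Passing to a corner, we may assume that $C_\ve$ is local. If $C$ has no nonzero proper graded ideal, it is a graded division algebra, and $C_\ve=K$ because $K$ is algebraically closed. This contradicts Lemma \ref{lemdivision}.

So $C$ has a nonzero proper graded ideal $\mathfrak bC$. Its annihilator is graded too. The ideal $\mathfrak b+\ann\mathfrak b$ lies in no minimal prime of $\OO$, so it has finite codimension. It is proper, because $\mathfrak b\cap\ann\mathfrak b=0$ and $\OO$ has no nontrivial idempotents. Thus $C$ has a maximal graded ideal $\fn=\fa C$ of finite codimension.

We claim that $\fa$ is either invertible or an ideal of $\widetilde\OO$. Away from the maximal ideal $\fp=(x-1,y-1)$ it is both. Since $\widetilde\OO_\fp$ is a product of two discrete valuation rings and $K$ is infinite, some $\alpha\in\fa$ generates $\fa\widetilde\OO_\fp$. Then
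\[
\OO_\fp\subseteq\alpha^{-1}\fa_\fp\subseteq\widetilde\OO_\fp .
\]
One of these inclusions is an equality, which proves the claim.

Lemma \ref{leminvertible} excludes the first possibility. In the second, consider the endomorphism algebra of the right $C$-module $\fn$,
\[
\widetilde C=\End_C(\fn)=\End_\OO(\fa)\otimes_\OO C=\widetilde\OO\otimes_\OO C .
\]
As $\fn$ is a finitely generated graded module, $\widetilde C$ is graded. It contains $C$ as a graded subalgebra of finite codimension, so $\widetilde C_\ve$ is finite-dimensional. Moreover $\fn$ is a proper graded ideal of $\widetilde C$ of finite codimension. Enlarge it to a maximal graded ideal. All ideals of finite codimension in $\widetilde\OO$ are invertible, so we again contradict Lemma \ref{leminvertible}.
\end{proof}

\subsection{The algebra of the cross}\label{subsection32}

In $T=A_K(\Omega)$ the projection $p$ has rank one, so $TpT$ is the algebra of all matrices over $\Omega$ with finitely many nonzero entries. The elements of $T$ have finitely many nonzero entries in each row and column. Hence $TpT$ is also the set of all elements of finite rank in $T$.

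The operators $(a-1)(b-1)$ and $(b-1)(a-1)$ have finite rank. So $x\mapsto a$, $y\mapsto b$ defines a surjection $\OO\to T/TpT$. Far from $o$, a lift of $f\in\OO$ acts as $f(a,1)$ on one line and as $f(1,b)$ on the other. The surjection is therefore injective, and we obtain the extension \eqref{eqext}. By (P2), the algebra $T$ has polynomial growth.

\begin{prop}\label{propcross}
Let $R$ be Morita equivalent to $T$ and graded by a group $G$. Then $R_\ve$ satisfies no polynomial identity.
\end{prop}

\begin{proof}
Write $R=eM_N(T)e$ with $e$ full. Then $R$ is a finitely generated prime algebra of polynomial growth, and $V=e(K\Omega)^N$ is a faithful simple module of infinite dimension. The elements of finite rank on $V$ form the ideal $\Sigma=eM_N(TpT)e$. It is the smallest nonzero ideal of $R$, and as a left module it is a direct sum of copies of $V$. The quotient $C=R/\Sigma$ is Morita equivalent to $\OO$.

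Suppose that $R_\ve$ satisfies an identity of degree $d$. We show that $C$ inherits a grading with finite-dimensional identity component, contrary to Proposition \ref{propcurve}.

\smallskip
\emph{Step 1: $R$ has a minimal graded left ideal.} Call a graded left ideal graded-essential if it meets every nonzero graded left ideal nontrivially. Such a left ideal is essential: the homogeneous components of a nonzero element can be multiplied into it one at a time, keeping the element nonzero. So it contains the socle $\Sigma$. The intersection of the graded-essential left ideals is the sum of the minimal graded left ideals (see \cite[Chapter 2]{nvo}), and this sum is therefore nonzero.

As $R$ is prime, a minimal graded left ideal has the form $W=Rf$, where $f\in R_\ve$ is an idempotent and $\Delta=fRf$ is a graded division algebra. The algebra $\Delta$ has a nonzero finite-dimensional quotient. This is clear if $f\in\Sigma$, and otherwise it holds because $\Delta$ maps onto a nonzero corner of $C$. The division algebra $\Delta_\ve$ embeds in that quotient. Hence $\Delta_\ve=Kf$.

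\smallskip
\emph{Step 2: $f\in\Sigma$.} Suppose not, so that $fV$ is infinite-dimensional. The algebra $\Delta$ has a basis of homogeneous units $\delta_h$, indexed by a subgroup $H$ of $G$. Let $q\in f\Sigma f$ be an idempotent of rank one, with support $Q\subseteq H$, and put $m=2|Q|^2$. Extend $q=q_{11}$ to a system of $m\times m$ matrix units $q_{ij}$ in $f\Sigma f$. Let $E\subseteq H$ be a finite set containing $\ve$ and the supports of $q_{11},\dots,q_{1m}$.

A maximal subset $Z\subseteq E^r$ for which the sets $hQ$, $h\in Z$, are pairwise disjoint has at least $|E^r|/|Q|^2$ elements. The elements $\delta_hq$ with $h\in Z$ are linearly independent. Hence so are the $m|Z|$ elements $\delta_hq_{1j}$, and these are supported in $E^{r+1}$. Therefore $|E^{r+1}|\geq2|E^r|$ for all $r$. This contradicts the polynomial growth of $R$.

It follows that $\Sigma=RfR$ is a graded ideal, so $C$ is graded. Moreover $W$ is a finite direct sum of copies of $V$. Thus $W$ is infinite-dimensional, and an element of $R$ has finite rank on $W$ if and only if it lies in $\Sigma$.

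\smallskip
\emph{Step 3: $\dim W_g\leq d$ for all $g\in G$.} Let $0\neq w\in W_g$. Since $Rw=W$, we have $R_\ve w=W_g$, so $W_g$ is a simple $R_\ve$-module. There is also $w'\in fR_{g^{-1}}$ with $w'w=f$. The element $ww'\in R_\ve$ maps $W_g$ onto $w\Delta_\ve=Kw$. Hence $\End_{R_\ve}(W_g)=K$. By the density theorem, $M_k(K)$ is a subquotient of $R_\ve$ for every $k\leq\dim W_g$. As $M_k(K)$ satisfies no identity of degree less than $2k$, the bound follows.

\smallskip
\emph{Step 4: $C_\ve$ is finite-dimensional.} Fix a finite set of homogeneous generators of $R$. Below, a word is a word in these generators, and its degree is the product of the degrees of its letters. We first prove the following.
\begin{itemize}
\item[($*$)] For $s\in R_\ve\setminus\Sigma$ and a finite set $F\subseteq G$, there is a word $u$ of length at most $d|F|$ with $\deg u\notin F$ and $us\notin\Sigma$.
\end{itemize}
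The element $s$ has infinite rank on $W$. By Step 3, there are infinitely many $g$ with $sW_g\neq0$. For each of them choose $0\neq w_g\in sW_g$. The spaces $R^{(i)}w_g$ increase strictly with $i$, because their union $W$ is infinite-dimensional. So $R^{(d|F|)}w_g$ has dimension greater than $d|F|$ and is not contained in $\bigoplus_{h\in F}W_{hg}$. Hence some word $u$ of length at most $d|F|$ satisfies $\deg u\notin F$ and $uw_g\neq0$. There are only finitely many such words, so one of them works for infinitely many $g$. For this word $us$ has infinite rank, which proves ($*$).

The algebra $C$ embeds in a semisimple artinian ring, obtained by inverting the non-zero-divisors of $\OO$. So there is a bound $\rho$ on the lengths of chains of right annihilators in $C$. Consequently every subset of $C$ has the same right annihilator as one of its subsets with at most $\rho$ elements. Also $C$ is a finite module over $K[t^{\pm1}]$, so there is a constant $\kappa$ with $\dim C^{(r)}\leq\kappa r$ for all $r\geq1$.

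Let $B\subseteq C_\ve$ be a nonzero finite-dimensional subspace, say $B\subseteq C^{(r_0)}$. We choose words $u_1,u_2,\dots$ of distinct degrees such that $u_j$ has length at most $d(j-1)$ and $\dim u_jB\geq(\dim B)/\rho$. Suppose that $u_1,\dots,u_{j-1}$ have been chosen. By ($*$), no nonzero element of $B$ is annihilated by all the words of length at most $d(j-1)$ whose degrees have not yet been used. At most $\rho$ of these words already have this property, and one of them can serve as $u_j$.

The spaces $u_1B,\dots,u_rB$ lie in distinct homogeneous components, and all lie in $C^{(dr+r_0)}$. So
\[
r(\dim B)/\rho\leq\kappa(dr+r_0)\qquad\text{for all } r\geq 1.
\]
Thus $\dim B\leq\kappa d\rho$. Since $B$ was arbitrary, $C_\ve$ is finite-dimensional.
\end{proof}

\section{Passing to the limit}\label{section4}

In this section we prove Theorem \ref{main}. The field is again arbitrary. We measure a grading on a Morita equivalent algebra by a single integer, and show that a bound on this integer is incompatible with very long segments.

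\begin{deff}\label{defmodel}
Let $A=A_K(\Gamma)$, with its generators $a^{\pm1},b^{\pm1},p$. A \emph{graded model of size $N$} for $A$ consists of an idempotent $e\in M_N(A^{(N)})$, a grading of $R=eM_N(A)e$ by some group, and homogeneous elements $s_1,\dots,s_N\in R\cap M_N(A^{(N)})$, such that
\begin{itemize}
\item[(M1)] the identity matrix lies in the span of $M_N(A^{(N)})\,e\,M_N(A^{(N)})$;
\item[(M2)] for each $r\geq1$, the space $eM_N(A^{(r)})e$ lies in the span of the words of length at most $Nr$ in $s_1,\dots,s_N$, the empty word being $e$;
\item[(M3)] $R_\ve$ satisfies a nonzero multilinear identity of degree $N$.
\end{itemize}
\end{deff}

No restriction is placed on the group.

\begin{lemma}\label{lemmodel}
Suppose that an algebra Morita equivalent to $A=A_K(\Gamma)$ has a grading whose identity component satisfies a polynomial identity. Then $A$ has a graded model of size $N$ for all sufficiently large $N$.
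\end{lemma}

\begin{proof}
Write the algebra as $R=eM_k(A)e$, with $1=\sum_ix_iey_i$ in $M_k(A)$. The space $M_k(A^{(r)})$ is spanned by products of $r$ elements of $M_k(A^{(1)})$. Inserting $\sum_ix_iey_i$ between consecutive factors shows that $eM_k(A^{(r)})e\subseteq U^r$ for a fixed finite-dimensional subspace $U$ of $R$. Take for the $s_i$ the homogeneous components of a basis of $U$. By linearisation, $R_\ve$ satisfies multilinear identities of all large degrees. For large $N$ we obtain a model by padding the matrices with zeros and repeating some $s_i$.
\end{proof}

\begin{prop}\label{proplimit}
Let $n\geq0$, $L_1,\dots,L_n\geq10$ and $N\geq1$. There is an integer $\lambda=\lambda(L_1,\dots,L_n;N)$ with the following property. For every $L\geq\lambda$, every coloured graph $\Gamma$ and every field $K$, the algebra $A_K(S_n\sigma_L\Gamma)$ has no graded model of size $N$.
\end{prop}

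\begin{proof}
Suppose not. Then there are fields $K_j$, coloured graphs $\Gamma(j)$ and integers $L(j)\to\infty$ such that each
\[
A_j=A_{K_j}\big(S_n\sigma_{L(j)}\Gamma(j)\big)
\]
has a graded model of size $N$, with grading group $G_j$. Graded models are preserved by extension of scalars, so we may assume that each $K_j$ is algebraically closed. Fix a nonprincipal ultrafilter on the indices, to which ``almost all'' will refer. Let $K$ and $G$ be the ultraproducts of the $K_j$ and of the $G_j$. The field $K$ is algebraically closed.

Let $A$ be the $K$-subalgebra of the ultraproduct of the $A_j$ generated by $a^{\pm1},b^{\pm1},p$. There are finitely many words of each length, so $A^{(r)}$ is the ultraproduct of the spaces $A_j^{(r)}$. By Lemma \ref{lempatterns}, the graphs $S_n\sigma_{L(j)}\Gamma(j)$ and $S_n\Omega$ have the same $r$-patterns once $L(j)\geq2r+8$. By (P1), $A$ and $A_K(S_n\Omega)$ have the same relations in every degree. So $A\cong A_K(S_n\Omega)$, and by Lemma \ref{lemcorner} this algebra is Morita equivalent to $T=A_K(\Omega)$.

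The idempotents and generators of the models have entries in $A_j^{(N)}$. They therefore define an idempotent $e\in M_N(A)$ and elements $s_1,\dots,s_N$ of $R=eM_N(A)e$, and their degrees define elements $g_1,\dots,g_N\in G$. By (M1), $e$ is full, so $R$ is Morita equivalent to $T$. By (M2), the $s_i$ generate $R$.

For $g\in G$, let $R_g$ be the span of the words $s_{i_1}\cdots s_{i_k}$ with $g_{i_1}\cdots g_{i_k}=g$. Then $R=\sum_gR_g$ and $R_gR_h\subseteq R_{gh}$. An element of $R_g$ is represented by a sequence of homogeneous elements whose degrees represent $g$. Finitely many distinct elements of $G$ have distinct coordinates for almost all $j$. So if a finite sum of elements from distinct $R_g$ vanishes, each summand vanishes for almost all $j$. Thus the sum $\sum_gR_g$ is direct, and $R$ is $G$-graded.

The identities in (M3) define a nonzero multilinear polynomial of degree $N$ over $K$, and it vanishes on $R_\ve$. This contradicts Proposition \ref{propcross}.
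\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\bL$ recursively so that
\begin{equation}\label{eqgrowth}
L_{n+1}\geq\max\{\,n+10,\ \lambda(L_1,\dots,L_n;n+1)\,\}\qquad\text{for all }n\geq0,
\end{equation}
and put $\mg=\mg_\bL$. This choice does not depend on a field. Proposition \ref{propgroupoid} gives the stated properties of $\mg$, as well as (i).

Let $(\Gamma,v)\in X_\bL$, so that $A_K(\mg)\cong A_K(\Gamma)$. For every $n$ we have $\Gamma=S_n\sigma_{L_{n+1}}\Gamma_{n+1}$. By \eqref{eqgrowth} and Proposition \ref{proplimit}, $A_K(\Gamma)$ has no graded model of size $n+1$. As $n$ is arbitrary, Lemma \ref{lemmodel} gives (ii).
\end{proof}

\section{Applications to partial skew rings}\label{section5}

In this section $\mg$ is the groupoid of Theorem \ref{main} and $K$ is any field. We return to the question of the introduction. Rings need no longer be unital, and Morita equivalence is understood in the sense of rings with local units.

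Let $R$ be a graded $K$-algebra with local units in $R_\ve$, and suppose that $R$ is Morita equivalent to $A_K(\mg)$. Then $R$ is simple. So for any nonzero idempotent $f\in R_\ve$, the corner $fRf$ is a unital graded algebra Morita equivalent to $A_K(\mg)$, with identity component $fR_\ve f$. Hence Theorem \ref{main}(ii) holds for $R$ as well.

\begin{cor}\label{corgroup}
Let $G$ be any group.
\begin{itemize}
\item[(i)] Let $D$ be a $K$-algebra with local units which satisfies a polynomial identity. Then $A_K(\mg)$ is not Morita equivalent to the crossed product of $D$ by any twisted partial action of $G$, in the sense of \cite{des}.
\item[(ii)] Let $k$ be any commutative ring with identity, and let $G$ act partially on a totally disconnected, locally compact Hausdorff space $Y$. Then $A_K(\mg)$ and $C_k(Y)\rtimes G$ are not Morita equivalent, even as rings.
\end{itemize}
\end{cor}

\begin{proof}
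(i) The crossed product is $G$-graded with identity component $D$, and the local units of $D$ are local units for it.

(ii) Suppose that they are. Then $C_k(Y)\rtimes G$ is simple, so $C_k(Y)$ is a maximal commutative subring of it \cite[Theorem 2.3]{gor}. Let $U\subseteq Y$ be nonempty, compact and open, and let $R$ be the corner of $C_k(Y)\rtimes G$ determined by $1_U$. As a ring, $R\cong eM_N(A_K(\mg))e$ for a full idempotent $e$. We use this isomorphism to make $R$ a $K$-algebra. The centre of $R$ commutes with $C_k(Y)$, so it lies in $R_\ve=C_k(U)$. Hence the components $R_g$ are $K$-subspaces, and we contradict Theorem \ref{main}(ii).
\end{proof}

Let $\mathcal S$ be an inverse semigroup, and let $w\colon\mathcal S\setminus\{0\}\to G$ satisfy $w(st)=w(s)w(t)$ whenever $st\neq0$. Hazrat and Li \cite[\S2.2]{hl} use such a map to grade the partial skew inverse semigroup rings of $\mathcal S$. The map $w$ is \emph{idempotent pure} if $w^{-1}(\ve)$ consists of idempotents. Every $E$-unitary inverse semigroup has an idempotent pure map. This applies in particular to Exel's semigroup $S(G)$, which links groups to inverse semigroups in \cite[\S3.1]{hl}.

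\begin{cor}\label{corsemigroup}
Let $\mathcal S$ be an inverse semigroup with an idempotent pure map to a group, acting partially on a totally disconnected, locally compact Hausdorff space $Y$. Then the $K$-algebras $A_K(\mg)$ and $C_K(Y)\rtimes\mathcal S$ are not Morita equivalent.
\end{cor}

\begin{proof}
The identity component of $C_K(Y)\rtimes\mathcal S$ is spanned by the elements $1_U\delta_e$, where $e\in\mathcal S$ is idempotent and $U\subseteq Y_e$ is compact and open. Idempotents of $\mathcal S$ act as identity maps, so $(1_U\delta_e)(1_{U'}\delta_{e'})=1_{U\cap U'}\delta_{ee'}$. Hence the identity component is commutative. Each $\varphi\delta_s$ has a left unit of the form $1_U\delta_{ss^*}$ and a right unit of the form $1_{U'}\delta_{s^*s}$. Finite joins of these commuting idempotents are local units, so Theorem \ref{main}(ii) applies.
\end{proof}

\begin{rmk}
By construction, $A_K(\mg)$ is a quotient of the skew group ring $C_K(X_\bL)\rtimes\FF$. So the class of rings Morita equivalent to some $C_k(Y)\rtimes G$ is not closed under passing to simple quotients.

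Every sequence satisfying \eqref{eqgrowth} gives an example. The numbers $\lambda$ come from a compactness argument, and we have no explicit bound for them. We do not know whether a finitely presented simple Steinberg algebra can satisfy Theorem \ref{main}(ii).
\end{rmk}

\begin{thebibliography}{99}

\bibitem{abhs} P. Ara, J. Bosa, R. Hazrat, A. Sims, \emph{Reconstruction of graded groupoids from graded Steinberg algebras}, Forum Math. \textbf{29} (2017), 1023--1037.

\bibitem{br} J. Bell, D. Rogalski, \emph{$\Z$-graded simple rings}, Trans. Amer. Math. Soc. \textbf{368} (2016), 4461--4496.

\bibitem{bg} V. Beuter, D. Gon\c{c}alves, \emph{The interplay between Steinberg algebras and skew rings}, J. Algebra \textbf{497} (2018), 337--362.

\bibitem{bk} A. Buss, J. Kranz, \emph{On groupoids beyond partial actions, inner amenability, and models for Kirchberg algebras}, arXiv:2604.17921.

\bibitem{ce} L. O. Clark, C. Edie-Michell, \emph{Uniqueness theorems for Steinberg algebras}, Algebr. Represent. Theory \textbf{18} (2015), 907--916.

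\bibitem{cfst} L. O. Clark, C. Farthing, A. Sims, M. Tomforde, \emph{A groupoid generalisation of Leavitt path algebras}, Semigroup Forum \textbf{89} (2014), 501--517.

\bibitem{de} M. Dokuchaev, R. Exel, \emph{Associativity of crossed products by partial actions, enveloping actions and partial representations}, Trans. Amer. Math. Soc. \textbf{357} (2005), 1931--1952.

\bibitem{des} M. Dokuchaev, R. Exel, J. J. Sim\'on, \emph{Crossed products by twisted partial actions and graded algebras}, J. Algebra \textbf{320} (2008), 3278--3310.

\bibitem{elek} G. Elek, \emph{Uniformly recurrent subgroups and simple $C^*$-algebras}, J. Funct. Anal. \textbf{274} (2018), 1657--1689.

\bibitem{ghys} \'E. Ghys, \emph{Laminations par surfaces de Riemann}, in: Dynamique et g\'eom\'etrie complexes, Panor. Synth\`eses \textbf{8}, Soc. Math. France, 1999, 49--95.

\bibitem{gor} D. Gon\c{c}alves, J. \"Oinert, D. Royer, \emph{Simplicity of partial skew group rings with applications to Leavitt path algebras and topological dynamics}, J. Algebra \textbf{420} (2014), 201--216.

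\bibitem{gr} D. Gon\c{c}alves, D. Royer, \emph{Leavitt path algebras as partial skew group rings}, Comm. Algebra \textbf{42} (2014), 3578--3592.

\bibitem{gri} R. I. Grigorchuk, \emph{Degrees of growth of finitely generated groups and the theory of invariant means}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{48} (1984), 939--985.

\bibitem{hl} R. Hazrat, H. Li, \emph{Graded Steinberg algebras and partial actions}, J. Pure Appl. Algebra \textbf{222} (2018), 3946--3967.

\bibitem{kl} G. R. Krause, T. H. Lenagan, \emph{Growth of algebras and Gelfand--Kirillov dimension}, revised edition, Grad. Stud. Math. \textbf{22}, Amer. Math. Soc., 2000.

\bibitem{nvo} C. N\u{a}st\u{a}sescu, F. Van Oystaeyen, \emph{Methods of graded rings}, Lecture Notes in Math. \textbf{1836}, Springer, 2004.

\bibitem{nek} V. Nekrashevych, \emph{Growth of \'etale groupoids and simple algebras}, Internat. J. Algebra Comput. \textbf{26} (2016), 375--397.

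\bibitem{pa} D. S. Passman, \emph{The algebraic structure of group rings}, Wiley-Interscience, 1977.

\bibitem{ssw} L. W. Small, J. T. Stafford, R. B. Warfield, Jr., \emph{Affine algebras of Gelfand--Kirillov dimension one are PI}, Math. Proc. Cambridge Philos. Soc. \textbf{97} (1985), 407--414.

\bibitem{st} B. Steinberg, \emph{A groupoid approach to discrete inverse semigroup algebras}, Adv. Math. \textbf{223} (2010), 689--727.

\bibitem{st2} B. Steinberg, \emph{Diagonal-preserving isomorphisms of \'etale groupoid algebras}, J. Algebra \textbf{518} (2019), 412--439.

\bibitem{st3} B. Steinberg, \emph{Partial actions of free groups and groupoid homology}, arXiv:2602.15170.

\bibitem{wzm} X. Wu, M. Zhao, X. Ma, \emph{Ample groupoids that are neither almost finite nor purely infinite}, arXiv:2512.01325.

\end{thebibliography}

\end{document}
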